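# On the Iterations and Complexity of LDPC Decoding near Capacity: Lower Bounds for All Symmetric Channels

Claude

*Autonomous unpublished manuscript*

*Abstract* — **Khandekar and McEliece conjectured that iterative decoding at a fraction $1-\varepsilon$ of capacity takes on the order of $1/\varepsilon$ iterations and $\frac1\varepsilon\ln\frac1\varepsilon$ operations per information bit. The lower bound on the iterations was known for the erasure channel, under a condition on the degree-2 variable nodes. This paper proves both lower bounds for low-density parity-check (LDPC) ensembles with arbitrary degree distributions, over every memoryless binary-input output-symmetric (MBIOS) channel of capacity strictly between 0 and 1. The bounds are applied to parallel channels and to punctured, spatially coupled and accumulate-based ensembles. An explicit sequence for the erasure channel attains both orders.**

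## I. Introduction

This paper studies the number of iterations that a message-passing decoder needs when the code rate is a fraction $1-\varepsilon$ of capacity. Khandekar and McEliece [2] conjectured that, on a wide class of channels, the decoding complexity per information bit scales like $\frac1\varepsilon\ln\frac1\varepsilon$. The logarithm accounts for the edges of the graph, and the factor $1/\varepsilon$ for the iterations.

The first factor is well understood. LDPC codes need $\Omega(\ln\frac1\varepsilon)$ edges per bit on a single MBIOS channel [4] and on parallel channels [1], although state nodes can keep this number bounded [5, 12]. Much less is known about the second factor. Sason and Wiechman [3] proved an $\Omega(1/\varepsilon)$ bound for the binary erasure channel (BEC), provided that the fraction of degree-2 variable nodes does not vanish. Their proof rests on the scalar form of density evolution for that channel. On other channels, the bounds of [6] apply to arbitrary graphs but grow only logarithmically in $1/\varepsilon$. To our knowledge, no bound of order $1/\varepsilon$ was known for any other channel.

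The first main result is such a bound for all MBIOS channels, with no condition on the variable degrees. In its simplest form, an LDPC ensemble of design rate $R_{\rm d}$ which reaches bit error probability $P_{\rm b}$ in $L$ iterations on a channel of capacity $C$ satisfies
$$L+1\ \ge\ \frac{1-R_{\rm d}}{C-R_{\rm d}+h_2(P_{\rm b})},$$
where $h_2$ is the binary entropy function. The second main result is an $\Omega(\frac1\varepsilon\ln\frac1\varepsilon)$ bound on the total number of messages, which also covers windowed decoding. Together they settle the converse part of the conjecture for LDPC ensembles.

The starting point is the method of [1]. There, the entropy of a parity check is expanded in the even moments of the channel, which multiply at a check node, and the resulting series bounds the gap to capacity. We apply this expansion at every iteration, with the current messages in place of the channel. The bound of [1] then appears as the first term of a sum in which each iteration uses up a further part of the gap.

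To add the terms we use the Bethe potential, in the form studied together with the moment series in [8]. Its descent along density evolution is familiar for scalar recursions [9] and was used to estimate decoding-wave speeds in [10]. On the BEC the argument is a relative of the area arguments in [3, 13]. The new step is to bound the descent separately for each moment and each check, in a way that does not depend on the degrees. All proofs are given in the Appendix.

## II. An Upper Bound on the Achievable Rates with Finitely Many Iterations

We identify an MBIOS channel with the density $z$ of its log-likelihood ratio (LLR). Let $H(z)$ be the conditional entropy of a uniform input, in bits, and let $o$ be the density of a useless channel. The variable-node and check-node convolutions are denoted by $\circledast$ and $\boxplus$ [7]. As in [1], define
$$g_k(z)\triangleq\int z(l)\tanh^{2k}\Big(\frac l2\Big)\,dl,\qquad \gamma_k\triangleq\frac1{2\ln 2\; k(2k-1)},\qquad k\in\mathbb N .$$

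To treat all applications together, we use multi-edge-type ensembles [7]. There are finitely many edge types $i$ and countably many node types. Per transmitted bit, the graph has:

- $\nu_v$ variable nodes of type $v$, each with $d_{v,i}$ sockets of type $i$ and channel density $c_v$, where $c_v=o$ for punctured nodes;
- $\mu_a$ check nodes of type $a$, each with $d_{a,i}$ sockets of type $i$ and at least one socket in all.

We assume that $\nu\triangleq\sum_v\nu_v$ is finite and that $E_i\triangleq\sum_v\nu_vd_{v,i}=\sum_a\mu_ad_{a,i}$ is finite and positive. Sockets of each type are matched uniformly at random, and the block length tends to infinity. The design rate is $R_{\rm d}=\nu-\sum_a\mu_a$, and the average capacity is $\overline C=\sum_v\nu_v(1-H(c_v))$. The gap to capacity is
$$\delta\triangleq\varepsilon\overline C\triangleq\overline C-R_{\rm d}=\sum_a\mu_a-\sum_v\nu_vH(c_v).\tag{1}$$

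Let $x_i$ and $y_i$ be the densities of the variable-to-check and check-to-variable messages of the sum-product decoder on edges of type $i$. With $e_i$ the $i$-th unit vector, the density evolution maps are
$$X_i(y)=\sum_v\frac{\nu_vd_{v,i}}{E_i}\;c_v\circledast y^{\circledast(d_v-e_i)},\qquad Y_i(x)=\sum_a\frac{\mu_ad_{a,i}}{E_i}\;x^{\boxplus(d_a-e_i)} .$$

All densities start at $o$. A *variable step* replaces $x_i$ by $X_i(y)$ for a chosen set of types, and a *check step* does the same for $y_i$ and $Y_i(x)$. A *schedule* is a finite sequence of steps which begins with a variable step on all types. A *flooding iteration* is a variable step followed by a check step, both on all types.

The *residual entropy* at the end of a schedule is
$$\mathcal H=\mathcal H(y)\triangleq\sum_v\nu_vH\big(c_v\circledast y^{\circledast d_v}\big).$$
By Fano's inequality, $\mathcal H\le\nu h_2(P_{\rm b})$, where $P_{\rm b}$ is averaged over all variable nodes. The sum-product decoder is optimal on the computation tree, so this also holds when $P_{\rm b}$ refers to another symmetric message-passing decoder with the same schedule. An ensemble is called *reliable* if $\mathcal H\to0$ as the number of flooding iterations grows.

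Finally, for a check type $a$ put $f_a(m)\triangleq\prod_im_i^{d_{a,i}}$ and
$$B_a(m',m)\triangleq f_a(m')-f_a(m)-\nabla f_a(m)\cdot(m'-m).$$
This remainder is non-negative when $0\le m\le m'$ componentwise.

**Theorem II.1** Consider any ensemble and any schedule with $T$ variable steps. Let $x^t$ be the value of $x$ after the $t$-th of these steps. Put $m_k^t=(g_k(x_i^t))_i$ for $1\le t\le T$, and let $m_k^0=\mathbf 0$ and $m_k^{T+1}=\mathbf 1$. Then
$$\sum_{t=1}^{T+1}\sum_{k=1}^\infty\gamma_k\sum_a\mu_aB_a\big(m_k^t,m_k^{t-1}\big)\le\delta+\mathcal H .\tag{2}$$
If the ensemble is reliable, then the same sum restricted to $t\le T$ is at most $\delta$.

We now specialize to the setting of [1]. A standard LDPC ensemble, which has one edge type, is transmitted over parallel MBIOS channels $c_1,\dots,c_J$. A fraction $q_j$ of the edges meet bits sent over $c_j$, and a fraction $\Gamma_d$ of the checks have degree $d\ge2$.

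**Theorem II.2** If such an ensemble reaches bit error probability $P_{\rm b}$ after $L\ge1$ flooding iterations, then
$$(1-R_{\rm d})(1-\Theta_L)\ge1-\overline C-h_2(P_{\rm b}),\tag{3}$$
where
$$\Theta_L\triangleq\sum_k\gamma_k\sum_d\Gamma_d\left[G_k^{\,d}+\frac{\big(1-G_k^{\,d/2}\big)^2}{L}\right],\qquad G_k\triangleq\sum_jq_j\,g_k(c_j).$$
Moreover $\Theta_L\ge\frac1{L+1}$. Hence, for all degree distributions,
$$\overline C-R_{\rm d}+h_2(P_{\rm b})\ge\frac{1-R_{\rm d}}{L+1}.\tag{4}$$

Letting $L\to\infty$ and $P_{\rm b}\to0$ in (3) gives the inequality of [1, Theorem II.1], which is proved there for maximum-likelihood decoding. That bound tends to capacity as the check degrees grow. The additional term in (3) does not disappear in this limit.

**Example II.1** By (4), a rate-$\frac12$ ensemble that reaches $P_{\rm b}=10^{-6}$ in 50 iterations needs $\overline C>0.5097$. On the binary symmetric channel this requires a crossover probability below $0.107$, whatever the degrees. The Shannon limit is $0.110$.

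## III. On the Number of Iterations

Inequality (4) has order $1/\varepsilon$ when $h_2(P_{\rm b})=O(\varepsilon)$. For reliable ensembles, this section obtains the same order at a fixed target error probability.

Fix a set $I$ of edge types whose updates are to be counted. Call a socket of a check *paired* if its type is in $I$ and the check has at least two sockets of that type. Let $\beta_{a,k}$ be the product of $g_k(x_i^1)$ over the unpaired sockets of a check of type $a$, where an empty product is 1. Define
$$W\triangleq\sum_{a\text{ with paired sockets}}\mu_a\sum_k\gamma_k\beta_{a,k}.\tag{5}$$
If all sockets are paired, $W$ is the number of checks per transmitted bit.

**Theorem III.1** Let $L$ be the number of variable steps in a schedule that update a type in $I$. Then $(L+1)(\delta+\mathcal H)\ge W$. If the ensemble is reliable and $\delta+\mathcal H\le W$, then
$$L\,\delta\ \ge\ \Big(\sqrt W-\sqrt{\delta+\mathcal H}\Big)^2 .\tag{6}$$

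**LDPC Codes over Parallel Channels** In the setting of Theorem II.2 we have $W=1-R_{\rm d}\ge1-\overline C$, which gives the following.

**Corollary III.1** Let a reliable LDPC ensemble achieve a fraction $1-\varepsilon$ of $\overline C$, and assume that $\varepsilon\overline C+h_2(P_{\rm b})\le1-\overline C$. The number of flooding iterations needed to reach bit error probability $P_{\rm b}$ satisfies
$$L\ \ge\ \frac{\Big(\sqrt{1-\overline C}-\sqrt{\varepsilon\overline C+h_2(P_{\rm b})}\Big)^2}{\overline C}\cdot\frac1\varepsilon .$$

Thus $L=\Omega(1/\varepsilon)$ for every fixed target with $h_2(P_{\rm b})<1-\overline C$. The constant depends on the channels only through their average capacity.

**Punctured LDPC Codes** Suppose that a fraction $\pi$ of the code bits are punctured, randomly or at rates depending on their degrees. Punctured bits form a parallel channel of zero capacity, as in [1]. If all check degrees are at least 2, then
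$$W=\frac1{1-\pi}-R_{\rm d},$$
where $R_{\rm d}$ is the rate after puncturing. So (6) holds for every puncturing pattern, with a larger $W$ than for an unpunctured code of the same rate.

**Spatially Coupled Codes** In the randomly coupled ensembles of [11], delete the known variable nodes at the boundary and any checks left empty. Take the position of a check as the type of its edges. Every check of degree at least 2 then contributes fully to $W$.

For coupled MacKay–Neal ensembles, use two edge types per position, one for punctured and one for transmitted bits. Every check with at least two sockets of each kind contributes fully. Hence such ensembles need $\Omega(1/\varepsilon)$ iterations even when, as in [12], their degrees stay bounded.

**Accumulate-Based and Raptor Codes** Consider an irregular repeat-accumulate or accumulate-repeat-accumulate ensemble whose parity bits are sent over a channel $c$ of capacity $C$. The nodes along each accumulator are in random order. Let $I$ consist of the interleaver edge type.

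Let $\mu'$ be the number, per transmitted bit, of inner checks with at least two interleaver edges. Their other two sockets lead to parity bits, so by Jensen's inequality
$$W\ge\mu'\sum_k\gamma_k\,g_k(c)^2\ge\mu'C^2 .$$
Here (6) counts only the passes through the interleaver, however many steps are spent inside the accumulators. Likewise, for a Raptor ensemble in which a fraction $\Omega_1$ of the output bits have degree 1, we get $W\ge(1-\Omega_1)C$.

## IV. On the Decoding Complexity

**A Lower Bound for Arbitrary Schedules** A decoder may save work by updating only the active part of the graph, as a windowed decoder does. We therefore count messages. If $L_i$ variable steps update type $i$, the number of variable-to-check messages per information bit is
$$\chi_{\rm D}\triangleq\frac1{R_{\rm d}}\sum_iE_iL_i .$$

The next theorem assumes that all sockets of any one check have the same type. This holds for standard LDPC ensembles and for the coupled ensembles of [11]. Let $\mu$ be the number of checks of degree at least 2 per transmitted bit, and let $g\triangleq\min_ig_1(x_i^1)$.

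**Theorem IV.1** Let such an ensemble be reliable, with $R_{\rm d}=(1-\varepsilon)\overline C>0$, $\mu>0$ and $0<g<1$. Every schedule that reaches $\mathcal H\le\frac\mu{16}-\varepsilon\overline C$ satisfies
$$\chi_{\rm D}\ \ge\ \frac{\mu^2}{32\,\overline C^{\,2}\ln\frac1g}\cdot\frac1\varepsilon\,\ln\left(\frac{\mu}{8\ln2\;\overline C}\cdot\frac1\varepsilon\right).\tag{7}$$

For a standard ensemble on a fixed channel $c$ of capacity $C\in(0,1)$, we have $\mu\ge1-C$ and $g=g_1(c)$. Thus $\chi_{\rm D}=\Omega(\frac1\varepsilon\ln\frac1\varepsilon)$, which is the conjectured order.

**Tightness of the Orders** The following variant of the right-regular sequence of [14] shows that neither order can be raised in a bound valid for all MBIOS channels.

**Theorem IV.2** For $p\in(0,1)$ and an integer $d\ge3$, put $\theta=(1-p)^{(d-1)/2}$ and
$$\rho(x)=x^{d-1},\qquad\lambda(x)=\frac1p\left[1-\Big(\theta+(1-\theta)\sqrt{1-x}\Big)^{\frac2{d-1}}\right].$$
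These edge degree distributions define a reliable ensemble for the BEC with erasure probability $p$. Its gap satisfies $0<\delta\le3\theta(1-R_{\rm d})$, and its bit erasure probability after $L$ flooding iterations is at most $4pe^{-2\theta L}$. Consequently $\varepsilon\to0$ as $d\to\infty$, and any fixed target is reached with $L=O(1/\varepsilon)$ and $\chi_{\rm D}=O(\frac1\varepsilon\ln\frac1\varepsilon)$.

## V. Summary and Outlook

Theorem II.1 divides the gap to capacity among the steps of the decoder. Each step is charged a quantity that is at least quadratic in the progress it makes, so a small gap forces many small steps. This yields the lower bounds conjectured in [2] on all MBIOS channels. Table 1 relates the results to earlier ones.

| Result | Earlier bound | What is added |
|---|---|---|
| Theorem II.2 | Achievable rates [1] | The loss due to finitely many iterations |
| Theorem III.1 | Iterations on the BEC [3] | All MBIOS channels, with no degree-2 condition |
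| Theorem IV.1 | Complexity per iteration [1, 4] | Total complexity, including windowed schedules |

Table 1: Relations to previously reported bounds.

The scope has three limits. First, we do not show that the two orders are achievable on channels other than the BEC. Second, the remainder $B_a$ vanishes when only one socket of a check changes. For this reason the bounds do not cover protographs without parallel edges, and general trellis constraints are not treated either. Third, a step updates all edges of a type together. Some restriction of this kind is necessary for (7), since the serial erasure decoder of [15] uses each edge only once.

## Appendix: Proofs

**A. Preliminaries** The expansion used in [1] is
$$H(z)=1-\sum_k\gamma_kg_k(z),\qquad\sum_k\gamma_k=1,\qquad g_k(z\boxplus z')=g_k(z)g_k(z').\tag{8}$$
Apply the chain rule to two independent bits and their sum. This gives $H(z\circledast z')+H(z\boxplus z')=H(z)+H(z')$ [7], and therefore
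$$H(z\circledast z')=\sum_k\gamma_k\big(1-g_k(z)\big)\big(1-g_k(z')\big).\tag{9}$$

Write $z\preceq z'$ if $z$ is degraded with respect to $z'$. This order is preserved by mixtures, $\circledast$ and $\boxplus$ [7], so the maps $X_i$ and $Y_i$ are monotone. Since $\tanh(l/2)$ is the conditional mean of the input, Jensen's inequality shows that $z\preceq z'$ implies $g_k(z)\le g_k(z')$.

By induction over the steps, no step degrades a density, and at all times
$$x_i\preceq X_i(y),\qquad y_i\preceq Y_i(x).\tag{10}$$
Write $m_k=(g_k(x_i))_i$ and $n_{k,i}=g_k(y_i)$. By (8), (10) and the linearity of $g_k$,
$$E_i\,n_{k,i}\le E_i\,g_k(Y_i(x))=\sum_a\mu_a\,\partial_if_a(m_k).\tag{11}$$

**B. Proof of Theorem II.1** Define the potential
$$U(x,y)=\sum_k\gamma_k\Big[\sum_a\mu_a\big(1-f_a(m_k)\big)-\sum_iE_i\,n_{k,i}(1-m_{k,i})\Big]-\mathcal H(y).$$
All sums converge absolutely because $\nu$ and the $E_i$ are finite. By (1), the initial value of $U$ is $\delta$.

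*Variable steps.* Suppose that $x$ changes to $x'$, so that $m_k'\ge m_k$. By (11),
$$\begin{aligned}U(x,y)-U(x',y)&=\sum_k\gamma_k\Big[\sum_a\mu_a\big(f_a(m_k')-f_a(m_k)\big)-\sum_iE_i\,n_{k,i}(m'_{k,i}-m_{k,i})\Big]\\&\ge\sum_k\gamma_k\sum_a\mu_aB_a(m_k',m_k).\end{aligned}\tag{12}$$

*Check steps.* Suppose that $y$ changes to $y'$. At a variable node of type $v$, replace the incoming densities one socket at a time. By (9), replacing a socket of type $i$ lowers the entropy of the node by
$$\sum_k\gamma_k\big(1-g_k(z)\big)(n'_{k,i}-n_{k,i}),$$
where $z$ is the convolution of $c_v$ with the current densities on the other sockets. We have $z\succeq c_v\circledast y^{\circledast(d_v-e_i)}$. Summing over sockets and nodes, and then using (10), gives
$$\begin{aligned}\mathcal H(y)-\mathcal H(y')&\le\sum_k\gamma_k\sum_iE_i\big(1-g_k(X_i(y))\big)(n'_{k,i}-n_{k,i})\\&\le\sum_k\gamma_k\sum_iE_i(1-m_{k,i})(n'_{k,i}-n_{k,i}).\end{aligned}$$
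This is the statement that $U(x,y')\le U(x,y)$.

*The final value.* At the end of the schedule, (11) gives
$$U(x,y)\ge\sum_k\gamma_k\sum_a\mu_aB_a(\mathbf 1,m_k^T)-\mathcal H .$$
Adding (12) over the variable steps proves (2).

If the ensemble is reliable, append $N$ flooding iterations to the schedule. By monotonicity, the resulting densities are at least as good as those after $N$ iterations from the initial state. So their residual entropy tends to 0 as $N\to\infty$. Apply (2) to the longer schedule, discard the non-negative terms with $t>T$, and let $N\to\infty$. ∎

**C. The Remainder at a Check**

**Lemma A.1** Let $f_a=PQ$, where $P$ and $Q$ are monomials and every variable occurring in $P$ has exponent at least 2. For $0\le m\le m'$,
$$B_a(m',m)\ge Q(m)\Big(\sqrt{P(m')}-\sqrt{P(m)}\Big)^2 .$$

*Proof.* Let $B_P$ and $B_Q$ be the remainders of $P$ and $Q$ at $(m',m)$. Expanding the product gives
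$$B_a=Q(m)B_P+P(m)B_Q+\big(P(m')-P(m)\big)\big(Q(m')-Q(m)\big)\ge Q(m)B_P .$$
Put $\phi(s)=\sqrt{P(m+s(m'-m))}$ for $s\in[0,1]$. Each factor of $\phi$ is a power, with exponent at least 1, of a non-negative non-decreasing affine function. A product of non-negative, non-decreasing convex functions is convex, so $\phi'(0)\le\phi(1)-\phi(0)$. Hence
$$B_P=\phi(1)^2-\phi(0)^2-2\phi(0)\phi'(0)\ge\big(\phi(1)-\phi(0)\big)^2 .\qquad∎$$

For a check type with paired sockets, let $P$ collect the paired sockets and $Q$ the others. Put $u^t_{a,k}=\sqrt{P(m_k^t)}$, so that $u^0_{a,k}=0$ and $u^{T+1}_{a,k}=1$. We claim that
$$B_a(m_k^t,m_k^{t-1})\ge\beta_{a,k}\big(u^t_{a,k}-u^{t-1}_{a,k}\big)^2,\qquad1\le t\le T+1.\tag{13}$$
For $t\ge2$ this follows from the lemma and $Q(m_k^{t-1})\ge Q(m_k^1)=\beta_{a,k}$. For $t=1$ both sides equal $f_a(m_k^1)$, since $f_a$ has degree at least 2 and so $\nabla f_a(\mathbf 0)=\mathbf 0$.

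**D. Proof of Theorem II.2** Here $T=L$ and all sockets are paired. For a check of degree $d$ we have $u^1=G_k^{d/2}$. By (13) and the Cauchy–Schwarz inequality, its $L+1$ remainders add up to at least
$$(u^1)^2+\frac{(1-u^1)^2}{L}\ \ge\ \frac1{L+1}.$$
There are $1-R_{\rm d}$ checks per bit, so (2) gives
$$(1-R_{\rm d})\Theta_L\le\overline C-R_{\rm d}+h_2(P_{\rm b}).$$
Both (3) and (4) follow. ∎

**E. Proof of Theorem III.1** On arrays indexed by the check types with paired sockets and by $k$, use the norm
$$\|u\|^2=\sum_{a,k}\mu_a\gamma_k\beta_{a,k}\,u_{a,k}^2 .$$
Then $\|\mathbf 1\|^2=W$. By (2) and (13),
$$\sum_{t=1}^{T+1}\|u^t-u^{t-1}\|^2\le\delta+\mathcal H .$$
At most $L$ of the increments with $t\le T$ are non-zero, and all $T+1$ increments add up to $\mathbf 1$. The triangle and Cauchy–Schwarz inequalities give $W\le(L+1)(\delta+\mathcal H)$.

For a reliable ensemble, the terms with $t\le T$ add up to at most $\delta$, so $\|u^T\|\le\sqrt{L\delta}$. Also $\|\mathbf 1-u^T\|\le\sqrt{\delta+\mathcal H}$. Therefore
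$$\sqrt W\le\sqrt{L\delta}+\sqrt{\delta+\mathcal H},$$
which is (6). ∎

**F. Proof of Theorem IV.1** Let $I$ contain all types. For a check type $a$ of degree $d_a\ge2$, whose sockets have type $i(a)$, put
$$A_a=\sum_k\gamma_k\sum_{t\le T}\big(u^t_{a,k}-u^{t-1}_{a,k}\big)^2,\qquad F_a=\sum_k\gamma_k\big(1-u^T_{a,k}\big)^2 .$$
Theorem II.1 and (13) give $\sum_a\mu_aA_a\le\delta$ and $\sum_a\mu_aF_a\le\mu/16$. By Markov's inequality, check types of total mass at least $\mu/2$ satisfy both $A_a\le4\delta/\mu$ and $F_a\le1/4$.

For such a type, the argument of Part E gives $1\le\sqrt{L_{i(a)}A_a}+\sqrt{F_a}$. Hence
$$L_{i(a)}\ge\frac{\mu}{16\delta}.$$
The term $t=k=1$ of $A_a$ is at least $\gamma_1g^{d_a}$. Hence
$$d_a\ge\frac{\ln\big(\gamma_1\mu/(4\delta)\big)}{\ln(1/g)} .$$
Substitute both bounds into $R_{\rm d}\chi_{\rm D}=\sum_a\mu_ad_aL_{i(a)}$, and use $R_{\rm d}\le\overline C$, $\delta=\varepsilon\overline C$ and $\gamma_1=1/(2\ln2)$. This proves (7) when its logarithm is positive. Otherwise (7) is trivial. ∎

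**G. Proof of Theorem IV.2** Put $\alpha=2/(d-1)\in(0,1]$. The power series of $1-\sqrt{1-x}$ and $1-(1-w)^\alpha$ have non-negative coefficients. Substituting $w=(1-\theta)(1-\sqrt{1-x})$ shows that the same holds for $\lambda$. Also $\lambda(0)=0$, and $\lambda(1)=1$ because $\theta^\alpha=1-p$.

Let $z_t$ be the erasure probability of a check-to-variable message after $t$ iterations, and put $u_t=\sqrt{1-z_t}$. The recursion $1-z_{t+1}=(1-p\lambda(z_t))^{d-1}$ becomes
$$u_{t+1}=\theta+(1-\theta)u_t,\qquad u_0=0 .$$
So $z_t\le2(1-u_t)=2(1-\theta)^t$. All variable degrees are at least 2, so the bit erasure probability is at most $pz_L^2\le4pe^{-2\theta L}$.

Next, $1-R_{\rm d}=1/(d\int_0^1\lambda)$ and $d\int_0^12u(1-u^\alpha)\,du=1$. The substitution $x=1-u^2$ therefore gives
$$\frac{\delta}{1-R_{\rm d}}=1-dp\int_0^1\lambda(x)\,dx=d\int_0^12u\Big[\big(u+\theta(1-u)\big)^\alpha-u^\alpha\Big]du .$$
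This is positive. By concavity the bracket is at most $\alpha\theta u^{\alpha-1}(1-u)$, so the right side is at most $d\alpha\theta\le3\theta$.

Since $1-R_{\rm d}=p+\delta$, it follows as $d\to\infty$ that $\varepsilon\to0$ and $1/\theta=O(1/\varepsilon)$. Thus $L=O(1/\varepsilon)$ iterations suffice for a fixed target. Finally, $d=O(\ln\frac1\theta)=O(\ln\frac1\varepsilon)$ and $\chi_{\rm D}=Ld(1-R_{\rm d})/R_{\rm d}$. ∎
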